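\documentclass[aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newcommand{\me}{\mathrm{e}}
\newcommand{\rc}{r_\text{c}}
\newcommand{\Tc}{T_\text{c}}
\allowdisplaybreaks

\begin{document}

\title{Phase transition temperature of the XY model on a spherical Fibonacci lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the XY model of $N$ tangent spins on a spherical Fibonacci lattice has a Berezinskii-Kosterlitz-Thouless (BKT) transition as $N\to\infty$, and we identify its temperature, previously estimated by machine learning at $N=1000$. Each latitude is described by a planar lattice from an explicit one-parameter family. We show that the susceptibility of the sphere equals the largest truncated susceptibility in this family, up to logarithmic factors and an arbitrarily small shift of temperature. Hence $\Tc$ is exactly the supremum of the planar BKT temperatures. The susceptibility is bounded above $\Tc$. At every temperature below $\Tc$ it grows at least as $\sqrt{N/\ln N}$, without long-range order. For equal couplings, $\Tc$ is first the square-lattice value and then the triangular-lattice value as the cutoff increases. For short cutoffs, belts containing a finite fraction of the sites remain disordered at all temperatures. The main tool is a large-deviation bound on block magnetizations which survives the frustration caused by curvature.
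\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional XY model has a low-temperature phase with infinite susceptibility but no magnetization \cite{BKT}. On the square lattice, the existence of this Berezinskii-Kosterlitz-Thouless (BKT) phase was proved by Fr\"ohlich and Spencer \cite{FS}. Later work gave new proofs \cite{vEL,AHPS}, extended the result to random planar environments \cite{DG}, and studied random geometric graphs at temperatures tending to zero \cite{DM}. A recent preprint obtains the critical exponent on the square lattice \cite{OAI}. All of these results concern unfrustrated ferromagnets.

Spins tangent to a sphere are frustrated, because parallel transport around a loop rotates them. The correlation inequalities that give lower bounds in the plane then fail. The vortex energetics of tangent spins is understood on suitably weighted triangulations \cite{CS}, and superfluid shells have been treated by renormalization-group arguments \cite{Tononi}. Song \textit{et al.} \cite{Song} placed tangent spins on the Fibonacci lattice and estimated the transition temperature with a graph convolutional network. For $N=1000$ and three interaction cutoffs, they found $\Tc/J=1.06$, $1.40$ and $1.60$. Numerical studies of Ising and Potts spins on this lattice followed \cite{Followups}. To our knowledge, the transition of the tangent model has not been proved to exist in the thermodynamic limit, nor has its location been determined.

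In this paper, we do both. By a BKT transition we mean a change from bounded susceptibility to power-law growth without long-range order. We first describe the lattice by a family of planar lattices and show that the curvature costs at most a power of $N$ in probability. We then prove that, in a ferromagnet, it is exponentially unlikely for nearly all of many blocks to have small magnetization. With a sufficiently large multiple of $\ln N$ blocks, this outweighs the cost of the curvature. The outcome is the two-sided estimate (\ref{main}), valid at all temperatures, and the formula (\ref{Tc}) for $\Tc$.

\section{The Spherical XY model}
\subsection{The XY Model}

We choose the unit of length so that the area per site is one, i.e. $4\pi R^2=N$. Site $i=1,\dots,N$ has height $z_i=R[(2i-1)/N-1]$ and longitude $2\pi i\phi$, where $\phi=(\sqrt5-1)/2$. It carries a unit vector $\mathbf s_i$ tangent to the sphere. The Hamiltonian of Ref.~\cite{Song} is
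\begin{align}\label{H}
H=-J\sum_{i<j}w(r_{ij})\,\mathbf s_i\cdot\mathbf s_j,\qquad
w(r)=\begin{cases}\me^{-\alpha r^2},&r<\rc,\\0,&r\ge\rc,\end{cases}
\end{align}
where $r_{ij}$ is the Euclidean distance. We keep $J>0$, $\alpha\ge0$ and $\rc>1$ fixed as $N\to\infty$. A discrete set of cutoffs is excluded by assuming
\begin{align}\label{reg}
\sqrt5\,\rc^2/2\neq|m^2+mn-n^2|\quad\text{for all integers }m,n.
\end{align}
The form $m^2+mn-n^2$ is $0$ or $\pm1$ modulo 5, so it never equals $\pm2$ or $\pm3$. Thus Eq.~(\ref{reg}) holds throughout $1<\rc^2<8/\sqrt5$. Below, $c$ and $C$ denote positive constants which may change from line to line. They may depend on fixed parameters, including the temperature, but not on $N$ or on the scale $L$.

We also need XY models on a general finite graph, with weight
\begin{align}\label{XYA}
\exp\sum_{<i,j>}K_{ij}\cos(\theta_{ij}-A_{ij}),\qquad \theta_{ij}=\theta_i-\theta_j,\quad K_{ij}\ge0.
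\end{align}
Their partition function, probability and average are denoted by $Z_A$, $P_A$ and $\langle\cdot\rangle_A$. The case $A=0$ is a ferromagnet. Four classical inequalities will be used.

(a) In a ferromagnet, possibly with some angles fixed to zero, $\langle\cos\theta_{ij}\rangle$ and $\langle\cos\theta_i\rangle$ are nonnegative. They increase when couplings are raised, sites are merged, or more angles are fixed to zero. Moreover $\langle\cos\theta_i\cos\theta_j\rangle\ge\langle\cos\theta_i\rangle\langle\cos\theta_j\rangle$ \cite{Ginibre}.

(b) For any phases, $|\langle\me^{\mathrm i\theta_{ij}}\rangle_A|\le\langle\cos\theta_{ij}\rangle_0$ \cite{MMP}.

(c) If no angle is fixed and $S=\sum_if_i\cos\theta_i$ with $f_i\ge0$, then $\langle S^4\rangle_0\le3\langle S^2\rangle_0^2$ \cite{Gauss}.

(d) If a set $\Gamma$ of sites separates $i$ from $j$, then $\langle\cos\theta_{ij}\rangle_0\le\sum_{k\in\Gamma}\langle\cos\theta_{ik}\rangle_\text{in}\langle\cos\theta_{kj}\rangle_0$. Here ``in'' is the ferromagnet restricted to $\Gamma$ and the sites on the side of $i$ \cite{LR}.

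\subsection{The Fibonacci Lattice}\label{lat}

It is well known that the Fibonacci lattice consists of circular grains \cite{Sadoc}, and that its local structure is governed by a logarithmic zone number \cite{Zone}. We need a quantitative version of this picture. For a point at distance $d$ from the polar axis, define $t=t(d)$ by
\begin{align}
2\pi d=5^{-1/4}\phi^{-t}.
\end{align}
The values at site $i$ are $d_i$ and $t_i$. For $\xi=n\phi-m$ with integers $m,n$, let $\xi'=-n/\phi-m$. Then $\xi-\xi'=\sqrt5\,n$ and $\xi\xi'=m^2+mn-n^2$. The numbers $\xi$, with the Euclidean length
\begin{align}\label{ell}
\ell_t(\xi)^2=\frac{\phi^{-2t}\xi^2+\phi^{2t}\xi'^2}{\sqrt5},
\end{align}
form a planar lattice $\Lambda_t$ of unit density. Since $\ell_{t+1}(\phi\xi)=\ell_t(\xi)$, the family has period one in $t$. We write $B_L=\{\xi:\ell_t(\xi)\le L\}$.

On $\Lambda_t$ we consider the ferromagnet with couplings $Jw(\ell_t(\xi-\zeta))/T$. Let $G_t(\xi)=\langle\cos(\theta_0-\theta_\xi)\rangle$ be its correlation function in the infinite-volume limit with free boundaries. Its truncated susceptibility and its transition temperature are
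\begin{align}
X_t(T,L)=\sum_{\xi\in B_L}G_t(\xi),\qquad
T_\text{BKT}(t)=\inf\{T>0:X_t(T,\infty)<\infty\}.
\end{align}

Fix an open interval $I\subseteq\mathbb R$ and $0<\delta<1/3$. We cut the $t$ axis at a set $\mathcal T$ of period one, with finitely many points per period. It contains the end points of $I$ and every $t$ at which some $\ell_t(\xi)$ equals $\rc$. We take it so fine that each $w(\ell_t(\xi))$ varies by a factor of at most $\sqrt{1+\delta}$ in each of the resulting open cells. The letter $\tau$ always denotes the midpoint of a cell.

In Appendix~\ref{appA} we construct a set $\Sigma$ made of two polar caps and thin belts. If $h_i$ is the distance from site $i$ to $\Sigma$, the following properties hold with constants $0<\lambda<1$ and $L_0>\rc$.

(i) Let $L_0\le L\le\lambda h_i$, and let $\tau$ belong to the cell of $t_i$. The map $n\phi-m\mapsto i+n$ identifies the disc $B_L\subset\Lambda_\tau$ and its neighbors with a set of sites within distance $L/(3\lambda)$ of $i$. The bonds touching $B_L$ are the same in both graphs, and their weights differ by a factor of at most $1+\delta$.

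(ii) For $L\ge1$,
\begin{align}\label{count}
\#\{j:r_{ij}\le L\}\le CL^2,\qquad \#\{i:d_i\le L\}\le CL^2,\qquad \#\{i:h_i\le L\}\le CL\sqrt N.
\end{align}

(iii) For large $N$, every cell has an integer translate whose belt on the sphere satisfies $d\ge\phi^3R$ and contains a site with $h_i\ge c\sqrt N$.

When $\alpha=0$, the weights are constant in each cell and we may take $\delta=0$.

\subsection{Effect of the topology of $S^2$}

Let $\theta_i$ be the angle of $\mathbf s_i$ from the local north direction. If $\mathbf s_j$ is parallel transported to site $i$, its product with $\mathbf s_i$ is $\cos(\theta_{ij}-A_{ij})$, which defines $A_{ij}\in[-\pi,\pi]$. Resolving both spins along and across the great circle through the two sites gives
\begin{align}
|\mathbf s_i\cdot\mathbf s_j-\cos(\theta_{ij}-A_{ij})|\le r_{ij}^2/(2R^2).
\end{align}
There are $O(N)$ bonds, so the total error in $H$ is bounded. Therefore the thermal average for Eq.~(\ref{H}) satisfies
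\begin{align}\label{comp}
c\langle F\rangle_A\le\langle F\rangle\le C\langle F\rangle_A\qquad\text{for every }F\ge0,
\end{align}
where $K_{ij}=Jw(r_{ij})/T$. The north direction has a gradient of order at most $1/d$, so $|A_{ij}|\le C/(1+d_i)$. By Eq.~(\ref{count}),
\begin{align}\label{W}
W\equiv\sum_{<i,j>}K_{ij}A_{ij}^2\le C\ln N.
\end{align}
The logarithm comes from the singularities of the frame at the poles. By the Poincar\'e-Hopf theorem, no frame is free of singularities.

The quantity $W$ controls the effect of the phases. For any model of the form (\ref{XYA}) and any event $E$,
\begin{align}\label{shift}
\me^{-W/2}\le Z_A/Z_0\le1,\qquad P_A(E)\le\me^{W}P_0(E)^{1/2}.
\end{align}
Indeed, $Z_A\le Z_0$ because $\me^{K\cos\theta}$ has nonnegative Fourier coefficients. Put $\Phi=\sum K_{ij}[\cos(\theta_{ij}-A_{ij})-\cos\theta_{ij}]$. Since $\langle\sin\theta_{ij}\rangle_0=0$, Jensen's inequality gives $Z_A/Z_0=\langle\me^\Phi\rangle_0\ge\me^{-W/2}$. Next, for a suitable phase $A'$,
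\begin{align}
2\cos(\theta-A)-\cos\theta=\sqrt{5-4\cos A}\,\cos(\theta-A')\le\cos(\theta-A')+A^2.
\end{align}
Hence $\langle\me^{2\Phi}\rangle_0\le\me^WZ_{A'}/Z_0\le\me^W$, and the Cauchy-Schwarz inequality completes the proof. By rotation invariance, Eq.~(\ref{shift}) remains valid when a set of boundary spins is merged and fixed to one angle.

According to Eqs.~(\ref{W}) and (\ref{shift}), an event is unlikely on the sphere if its probability in the ferromagnet is a sufficiently high power of $1/N$. We now derive a bound of this strength.

\section{Spin Configurations}\label{conf}

In this section $t$ and $T$ are fixed and omitted from the notation. We begin with two properties of the planar model. The first is that, for $k,L\ge1$ and with constants independent of $t$,
\begin{align}\label{dbl}
X(kL)\le Ck^2X(L),\qquad cL^2X(L)\le\sum_{\xi,\zeta\in B_L}G(\xi-\zeta)\le CL^2X(L).
\end{align}
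Since $G\ge0$, the mean square of the total spin in $B_{2kL}$ is at least $ck^2L^2X(kL)$. Cutting this disc into $O(k^2)$ pieces of diameter at most $L$ and using the triangle inequality bounds the same quantity by $Ck^4L^2X(L)$. This proves the first inequality. The other two follow, since the double sum lies between $cL^2X(L/2)$ and $CL^2X(2L)$.

For the second property, let $\mu(L)$ be $\langle\cos\theta_0\rangle$ with all angles outside $B_L$ fixed to zero. Apply (d) to the origin and the merged boundary, with $\Gamma=B_{L_1}\setminus B_{L_1-\rc}$ and $L_1>\rc$. Together with (a), this gives $\mu(L)\le\mu(L-L_1)\sum_{\xi\in\Gamma}G(\xi)$ for $L\ge L_1$. If the sum is less than one for some $L_1$, then $\mu$ decays exponentially. So does $G$, because $G(\xi)\le\mu(L)$ for $\xi\notin B_L$. Otherwise every such shell contributes at least one to $X$. Thus
\begin{align}\label{dich}
\mu(L)\le C\me^{-cL}\quad\text{if }T>T_\text{BKT}(t),\qquad X(L)\ge cL\quad\text{if }T<T_\text{BKT}(t).
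\end{align}

We now state the central estimate. Consider any finite ferromagnet containing $\mathcal N$ disjoint, nonadjacent copies of $B_{7L}$, with $L\ge L_0$, which we call patches. The bonds touching each patch are those of the planar model, with couplings between one and two times the planar ones. In patch $k$ let $S_k=\sum_if_i\cos\theta_i$, where $f\ge0$ vanishes outside $B_{2L}$ and $f\ge1$ on $B_L$. The function $f$ may depend on $k$. Put
\begin{align}
V=L^2X(L)+L^4\mu(4L)^2.
\end{align}
\textit{There are constants $c_0,p>0$, independent of $L$, $\mathcal N$, $f$ and the rest of the graph, such that the number $\mathcal N_\mathrm{g}$ of patches with $S_k^2\ge c_0V$ stochastically dominates a binomial variable with parameters $\mathcal N$ and $p$.} We call these patches good. In particular, the Chernoff bound gives
\begin{align}\label{LD}
P_0(\mathcal N_\mathrm{g}\le p\mathcal N/2)\le\me^{-p\mathcal N/8}.
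\end{align}

The proof uses Wolff clusters \cite{Wolff}. Their monotonicity and their relation to twisted boundary conditions go back to Chayes \cite{Chayes}; see also Ref.~\cite{DF}. Their crossings of disjoint annuli have recently been used for $O(N)$ models with $N\ge3$ \cite{ON}.

Write $\cos\theta_i=\sigma_iu_i$ with $u_i=|\cos\theta_i|$. Given $u$, the signs $\sigma_i$ form an Ising ferromagnet. Let $\omega$ be its Fortuin-Kasteleyn bond configuration. Given $(u,\omega)$, the clusters of $\omega$ carry independent symmetric signs. For a set $U$ of sites, let $P_U^\psi$ be the law with all angles outside $U$ fixed to $\psi$. Appendix~\ref{appB} shows that, conditionally on the $u_i$ outside $U$ and the bonds not touching $U$, the law of the remaining $(u,\omega)$ obeys
\begin{align}\label{dom}
P_U^{\pi/2}\preceq P_0(\,\cdot\,|\,\text{outside})\preceq P_U^{0}.
\end{align}
Here $\preceq$ denotes stochastic domination. We proceed in three steps.

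1. \textit{Large clusters.} Take $U=B_{3L}$ in one patch, and merge all sites outside $U$ into one freely rotating spin. For $i,j\in B_L$, the correlation $\langle\cos\theta_{ij}\rangle$ of this model is at least the planar one, by (a). It is also at least $\mu(4L)^2$. To see this, fix the merged angle to zero and use (a), the inclusion $U\subset i+B_{4L}$, and $\langle\sin\theta_i\sin\theta_j\rangle\ge0$. The last inequality holds because the signs of the sines also form an Ising ferromagnet. Hence
\begin{align}
\langle S_k^2\rangle=\frac12\sum_{i,j}f_if_j\langle\cos\theta_{ij}\rangle\ge4c_1V
\end{align}
for some $c_1>0$. By (c) and the Paley-Zygmund inequality, $S_k^2\ge c_1V$ with probability at least $3/16$. This is then true under $P_U^\psi$ for at least one $\psi\in[-\pi,\pi]$.

Now shift the angles by a function which vanishes on $B_{2L}$, equals $\pi/2-\psi$ outside $B_{3L}$, and is linear in $\ell_t$ between them. This leaves $S_k$ unchanged and turns the boundary angle into $\pi/2$. It creates phases of size $O(1/L)$ on $O(L^2)$ bonds, so $W=O(1)$. Equation (\ref{shift}) yields $P_U^{\pi/2}(S_k^2\ge c_1V)\ge c_2>0$. Define
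\begin{align}
Q_k=\sum_{\mathcal C}\Big(\sum_{i\in\mathcal C}f_iu_i\Big)^2,
\end{align}
where $\mathcal C$ runs over the clusters formed by open bonds with both ends in $U$. Under $P_U^{\pi/2}$ the boundary bonds are closed, so $Q_k$ is the conditional mean of $S_k^2$. Let $\mathcal I_k$ be the event $Q_k\ge c_1c_2V/2$. Markov's inequality gives $c_2\le P_U^{\pi/2}(\mathcal I_k)+c_2/2$. The event $\mathcal I_k$ is increasing in $(u,\omega)$. By Eq.~(\ref{dom}), its conditional probability is at least $c_2/2$, whatever happens outside $U$.

2. \textit{Isolation.} Take $U=B_{6L}\setminus B_{4L}$, and let $\mathcal O_k$ be the event that no open path crosses this annulus. Let $Z^{++}$ be the partition function in $U$ with both boundaries at angle zero, and $Z^{+-}$ the one with the inner boundary at angle $\pi$. For each $u$, their cluster expansions have the same terms, except that crossing configurations are absent from $Z^{+-}$. Therefore
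\begin{align}
P_U^0(\mathcal O_k)=Z^{+-}/Z^{++}\ge c_3>0.
\end{align}
The inequality follows from Eq.~(\ref{shift}) after spreading the twist linearly across the annulus, which again gives $W=O(1)$. The event $\mathcal O_k$ is decreasing. By Eq.~(\ref{dom}), its conditional probability is always at least $c_3$.

3. \textit{Random signs.} The $2\mathcal N$ regions used above are disjoint, and no bond touches two of them. By successive conditioning, the number of patches where both $\mathcal I_k$ and $\mathcal O_k$ occur dominates a binomial variable with success probability $c_2c_3/2$. Now condition on all of $(u,\omega)$. In each such patch, the clusters meeting $B_{2L}$ stay inside $B_{6L}$, so the corresponding $S_k$ are independent. Each is a weighted sum of independent signs with variance at least $Q_k$, and its fourth moment is at most three times its squared variance. Thus $S_k^2\ge Q_k/4$ with probability at least $3/16$. This proves the claim with $c_0=c_1c_2/8$ and $p=3c_2c_3/32$.

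The case of a single patch is also useful. Take the planar model in a large free disc, with $f$ the indicator of $B_L$. Then $pc_0V\le\langle S_1^2\rangle_0\le CL^2X(L)$ by Eq.~(\ref{dbl}). Since $X$ is increasing and $X\ge1\ge\mu$, it follows that
\begin{align}\label{muX}
L^2\mu(L)^2\le CX(L)\qquad\text{for all }L\ge1.
\end{align}

\section{Phase Transition Temperature}

To resolve different latitudes, let $D_I$ be the set of sites with $t_i\in I+\mathbb Z$, and define
\begin{align}
\chi_N^I(T)=\frac1N\Big\langle\Big|\sum_{i\in D_I}\mathbf s_i\Big|^2\Big\rangle,\qquad X_I(T,L)=\sup_{t\in I}X_t(T,L).
\end{align}
For $I=\mathbb R$ we drop the label $I$. Then $\chi_N/T$ is the trace of the zero-field susceptibility per site of the whole sphere. Our main result is the following.

\textit{Theorem.} Assume Eq.~(\ref{reg}). For every nonempty open interval $I$, every $T>0$, every $0<\varepsilon<T$ and all large $N$,
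\begin{align}\label{main}
c\,X_I\big(T+\varepsilon,\sqrt{N/\ln N}\big)\le\chi_N^I(T)\le C(\ln N)^2X_I\big(T-\varepsilon,\sqrt N\big).
\end{align}
If $\alpha=0$, this also holds with $\varepsilon=0$. The transition temperature is
\begin{align}\label{Tc}
\Tc^I=\sup_{t\in I}T_\text{BKT}(t),
\end{align}
in the sense that, for some $a=a(T)>0$,
\begin{align}\label{phases}
\chi_N^I(T)\le C\quad\text{if }T>\Tc^I,\qquad
c\sqrt{N/\ln N}\le\chi_N^I(T)\le CN^{1-a}\quad\text{if }T<\Tc^I.
\end{align}

By Eq.~(\ref{dbl}), the difference between the two length scales in Eq.~(\ref{main}) changes $X_I$ by at most a factor $C\ln N$. By Eq.~(\ref{comp}), it suffices to prove the theorem for $\langle\cdot\rangle_A$. We choose $\delta$ so small that $(1+\delta)^2T\le T+\varepsilon$ and $T/(1+\delta)\ge T-\varepsilon$. Only finitely many midpoints $\tau$ occur modulo one, so the constants can be taken common to all of them.

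\subsection{Lower Bound}

Fix a midpoint $\tau\in I$ and put $T'=(1+\delta)T$ and $L=\kappa\sqrt{N/\ln N}$. By (i) and (iii), $D_I$ contains $\mathcal N\ge cN/L^2=c\kappa^{-2}\ln N$ patches for the planar model with parameters $(\tau,T')$. On these patches $b_i\equiv d_i/R\ge\phi^3$. In each patch, let $g$ equal $\pi$ on $B_L$, vanish outside $B_{2L}$, and be linear in $\ell_\tau$ between them. We apply Sec.~\ref{conf} with $f_i=\phi^{-3}b_i(1-\cos g_i)$. For a sufficiently small constant $\kappa$, Eqs.~(\ref{W}), (\ref{shift}) and (\ref{LD}) give
\begin{align}
P_A(\mathcal N_\mathrm{g}\le p\mathcal N/2)\le N^C\me^{-p\mathcal N/16}\le\frac12.
\end{align}
Hence $\langle\mathcal N_\mathrm{g}\rangle_A\ge p\mathcal N/4$ in the frustrated model.

We must still exclude cancellations between different parts of the sphere. The $z$ component of the total spin in $D_I$ is $M=\sum_{i\in D_I}b_i\cos\theta_i$. Let $M_k$ be the contribution of patch $k$, and let $Y_k$ be $M_k$ minus its conditional mean given the spins outside all patches. The patches are conditionally independent, so
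\begin{align}\label{var}
\langle M^2\rangle_A\ge\sum_k\langle Y_k^2\rangle_A.
\end{align}
Shifting the angles of patch $k$ alone by $\pm g$, we have the identity
\begin{align}\label{second}
\phi^3S_k(\theta)=Y_k(\theta)-\tfrac12Y_k(\theta+g)-\tfrac12Y_k(\theta-g).
\end{align}
As in Pfister's proof of the Mermin-Wagner theorem \cite{Pfister}, the density $\varrho$ of $P_A$ satisfies
\begin{align}\label{pf}
\frac{\varrho(\theta+g)}{\varrho(\theta)}\,\frac{\varrho(\theta-g)}{\varrho(\theta)}\ge\exp\Big[-\sum_{<i,j>}K_{ij}(g_i-g_j)^2\Big]\ge c.
\end{align}
Each of the two ratios has mean one, so it exceeds $16/p$ with probability at most $p/16$. Let $E_k$ be the event that patch $k$ is good and neither ratio exceeds $16/p$. Then $\sum_kP_A(E_k)\ge p\mathcal N/8$.

On $E_k$, Eq.~(\ref{pf}) implies $\varrho(\theta)\le C\varrho(\theta\pm g)$ for both signs. We square Eq.~(\ref{second}), integrate over $E_k$, and change variables in the shifted terms. This gives $c_0VP_A(E_k)\le C\langle Y_k^2\rangle_A$. Summing over $k$ and using Eqs.~(\ref{var}) and (\ref{dbl}), we obtain
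\begin{align}
\chi_N^I(T)\ge c\,\mathcal NV/N\ge c\,X_\tau\big(T',\sqrt{N/\ln N}\big).
\end{align}

Finally, every $t\in I$ lies in the closure of a cell contained in $I$. The midpoint of that cell satisfies $w(\ell_t(\xi))\le(1+\delta)w(\ell_\tau(\xi))$. This includes the end points of the cell, since a bond present at $t$ is also present near $t$. By (a) and Eq.~(\ref{dbl}), $X_t(T+\varepsilon,\cdot)\le CX_\tau(T',\cdot)$. The lower bound in Eq.~(\ref{main}) follows. If $T<\Tc^I$, we choose $\varepsilon<\Tc^I-T$, and Eq.~(\ref{dich}) gives the lower bound in Eq.~(\ref{phases}).

\subsection{Upper Bound}

The law $P_A$ is invariant under a common shift of all angles. Hence only the terms $\me^{\pm\mathrm i\theta_{ij}}$ in $\mathbf s_i\cdot\mathbf s_j$ contribute to its average, and (b) gives $|\langle\mathbf s_i\cdot\mathbf s_j\rangle_A|\le\langle\cos\theta_{ij}\rangle_0$.

For $L\ge L_0$, let $\bar\mu(L)$ be the largest value of $\mu(L)$ over the midpoints $\tau\in I$, at temperature $T/(1+\delta)$. For $L<L_0$ put $\bar\mu(L)=1$. This function is nonincreasing. Given distinct $i,j\in D_I$, take discs of radii $\lambda\min(h_i,r_{ij})$ and $\lambda\min(h_j,r_{ij})$ around them, omitting a disc if its radius is below $L_0$. By (i), the discs are disjoint and nonadjacent. Fixing all angles outside them to zero increases the correlation and makes it factorize. Thus
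\begin{align}
\langle\cos\theta_{ij}\rangle_0&\le\bar\mu\big(\lambda\min(h_i,r_{ij})\big)\,\bar\mu\big(\lambda\min(h_j,r_{ij})\big)\notag\\
&\le\bar\mu(\lambda r_{ij})^2+\bar\mu(\lambda h_i/2)\,\bar\mu(\lambda h_j/2).
\end{align}
For the second line, note that $|h_i-h_j|\le r_{ij}$. Either both of $h_i,h_j$ are at least $r_{ij}$, or both are at most $2r_{ij}$. We sum over $i,j$ in dyadic ranges of $r_{ij}$, $h_i$ and $h_j$, and use Eq.~(\ref{count}). The result is
\begin{align}\label{up}
\chi_N^I(T)\le C\Big[1+\sum_{L=1,2,4,\dots\le\sqrt N}L\,\bar\mu(L)\Big]^2.
\end{align}
By Eq.~(\ref{muX}), each term is at most $CX_I(T-\varepsilon,\sqrt N)^{1/2}$, which proves the upper bound in Eq.~(\ref{main}). If $T>\Tc^I$, we choose $\delta$ with $T/(1+\delta)>\Tc^I$. Then $\bar\mu$ decays exponentially by Eq.~(\ref{dich}), and the sum in Eq.~(\ref{up}) is bounded.

It remains to exclude long-range order. The McBryan-Spencer bound \cite{MS} states that
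\begin{align}
G_t(\xi)\le\exp\Big\{y_\xi-y_0+\sum_{<i,j>}K_{ij}[\cosh(y_i-y_j)-1]\Big\}
\end{align}
for every real function $y$ of finite support. Take $y_\zeta=s\max\{0,\ln[(1+\ell_t(\xi))/(1+\ell_t(\zeta))]\}$ with $0<s<1$. The exponent is then at most $C+(Cs^2-s)\ln[1+\ell_t(\xi)]$. For small $s$ we get $X_t(T,L)\le CL^{2-s/2}$, uniformly in $t$. Together with Eq.~(\ref{main}), this gives the last bound in Eq.~(\ref{phases}) and completes the proof.

\subsection{Dependence on the Cutoff and the Latitude}

The lattices entering Eq.~(\ref{Tc}) are easily listed. Equation (\ref{ell}) gives $\ell_t(\xi)^2\ge2|\xi\xi'|/\sqrt5$. For $\rc^2<8/\sqrt5$, only vectors with $|\xi\xi'|=1$ can therefore form bonds. These are the units $\pm\phi^k$ of $\mathbb Z[\phi]$, and
\begin{align}
\ell_t(\phi^k)^2=\frac2{\sqrt5}\cosh[2(t-k)\ln\phi].
\end{align}
Define $\nu>1/2$ by $\rc^2=(2/\sqrt5)\cosh(2\nu\ln\phi)$. The bonds at $t$ are those with $|t-k|<\nu$. The values $\nu=1/2$, $1$ and $3/2$ correspond to $\rc^2=1$, $3/\sqrt5$ and $2$.

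One value of $k$ gives decoupled chains. Two consecutive values give the square-lattice graph. Three give the triangular-lattice graph, since $\phi^{k-1}=\phi^k+\phi^{k+1}$. At $t=1/2$ the two shortest bonds have unit length. At $t=0$ the three shortest have squared lengths $2/\sqrt5$, $3/\sqrt5$ and $3/\sqrt5$. No squared length is ever below $2/\sqrt5$. Inequality (a) and Eq.~(\ref{Tc}) now give Table~\ref{T1}.

\begin{table}[th]
\centering
\begin{tabular}{|c|c|c|}
\hline
Cutoff & $\alpha=0$ & $\alpha\ge0$\\
\hline
$1<\rc^2\le3/\sqrt5$ & $\Tc=T_\square$ & $\me^{-\alpha}T_\square\le\Tc\le\me^{-2\alpha/\sqrt5}T_\square$\\
$3/\sqrt5<\rc^2\le2$ & $\Tc=T_\triangle$ & $\me^{-3\alpha/\sqrt5}T_\triangle\le\Tc\le\me^{-2\alpha/\sqrt5}T_\triangle$\\
\hline
\end{tabular}
\caption{Transition temperature of the sphere. Here $T_\square$ and $T_\triangle$ are the BKT temperatures of the nearest-neighbor square and triangular lattices with coupling $J$.}\label{T1}
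\end{table}

The column $\alpha=0$ also applies if $\alpha R^2$ is held fixed as $N\to\infty$, since this changes $H$ only by a bounded amount.

For every allowed cutoff, $0<\Tc<\infty$. Finiteness follows from the high-temperature expansion, since the couplings and coordination numbers are bounded in $t$. Positivity holds because $\Lambda_{1/2}$ contains the nearest-neighbor square lattice. On that lattice, correlations at low temperature are at least $c(1+r)^{-\eta(T)}$, with $\eta(T)\to0$ as $T\to0$ \cite{FS}. Inserting this into Eq.~(\ref{main}) also gives
\begin{align}
\lim_{T\to0}\,\liminf_{N\to\infty}\frac{\ln\chi_N(T)}{\ln N}=1.
\end{align}

For $\alpha=0$, Eq.~(\ref{main}) is informative at the critical point itself. The preprint \cite{OAI} states that the square-lattice correlation along an axis at $T_\square$ is $r^{-1/4+o(1)}$. The Messager--Miracle-Sol\'e inequalities \cite{MMS,vEL} extend this to all directions. Given that result, which is used nowhere else here, $\chi_N(\Tc)=N^{7/8+o(1)}$ for $\alpha=0$ and $1<\rc^2\le3/\sqrt5$.

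Although the sites are spread almost uniformly, the sphere need not order uniformly. For $1<\rc^2<3/\sqrt5$, the lattices with $t\in I=(\nu-1,1-\nu)$ are decoupled chains, so $\Tc^I=0$. The corresponding belts contain a fraction of the sites bounded away from zero. Their susceptibility stays bounded at every positive temperature, even when that of the whole sphere diverges.

In our units, the three cutoffs quoted in Ref.~\cite{Song} for $N=1000$ are $\rc^2=1.033$, $1.146$ and $1.345$, and the Gaussian parameter quoted there is $\alpha=0.126$. The first two cutoffs lie in the first row of Table~\ref{T1}. So does $\rc^2=3/\sqrt5\approx1.342$, which realizes the fourfold coordination sought in that work. With the published numerical value $T_\square\approx0.893J$ \cite{Has}, this row gives $0.78<\Tc/J<0.80$. The finite-size estimates $1.06$ and $1.40$ therefore lie well above the thermodynamic values for the quoted parameters. The third cutoff falls just inside the triangular row.

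\section{Conclusion}

We have proved that tangent XY spins on the spherical Fibonacci lattice undergo a BKT transition, at the supremum of the transition temperatures of the planar lattices $\Lambda_t$. The frustration due to curvature does not shift this temperature. The variation of the lattice with latitude does matter, and it can leave macroscopic belts disordered. Equation (\ref{main}) also carries planar susceptibility estimates over to the sphere. Our results concern the susceptibility, and give no lower bound on the correlation of a prescribed pair of distant spins. The exceptional cutoffs in Eq.~(\ref{reg}), and the behavior exactly at $\Tc$ when $\alpha>0$, remain open.

\appendix
\section{Geometry of the Lattice}\label{appA}
\subsection{Local Coordinates}

Near site $i$, use the coordinates $y_1=R(z-z_i)/d_i$ and $y_2=d_i(\varphi-\varphi_i)$, where $\varphi$ is the longitude. The derivatives of the position in $\mathbb R^3$ with respect to $y_1$ and $y_2$ are the north and east unit vectors, multiplied by $d_i/d$ and $d/d_i$ respectively. Also $|d^2-d_i^2|\le2d_i|y_1|$. On the disc $|y|\le\lambda_1d_i$, with $\lambda_1$ small, the differential is therefore within $O(\lambda_1)$ of a fixed isometry. Distances are preserved up to a factor $1+O(\lambda_1)$, and the image of the disc contains the cap of radius $\lambda_1d_i/2$.

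Consecutive heights differ by $1/(2\pi R)$. With $q=2\pi d_i$, the sites in this disc are thus exactly its points
\begin{align}\label{chart}
y=\Big(\frac nq,\,q\xi\Big)=\Big(-\frac{\xi'}{\sqrt5\,q}+\frac{\xi}{\sqrt5\,q},\,q\xi\Big),\qquad\xi=n\phi-m,
\end{align}
and this point is site $i+n$. Since $\ell_{t_i}(\xi)^2=\xi'^2/(5q^2)+q^2\xi^2$, we have $|y|=[1+O(q^{-2})]\ell_{t_i}(\xi)$. For $d_i$ above a large constant $d_0$, distances between these sites agree with those of $\Lambda_{t_i}$ within a factor of two.

The bound $R-|z|\le d^2/R$ gives the second estimate in Eq.~(\ref{count}). In particular, only $O(1)$ sites have $d_i\le d_0$. The other sites are uniformly separated by Eq.~(\ref{chart}), and a packing argument gives the first estimate.

\subsection{Bond Lengths}

Consider two sites $i$ and $j=i+n$ outside the polar caps, at bounded distance, with small longitude difference $2\pi\xi$. Let $\bar z,\bar d$ be the means of their coordinates, let $\Delta z,\Delta d$ be the differences, and now put $q=2\pi\bar d$. We have
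\begin{align}
r_{ij}^2=(\Delta z)^2+(\Delta d)^2+4d_id_j\sin^2\pi\xi.
\end{align}
Here $\bar d\,\Delta d=-\bar z\,\Delta z$ and $\bar z^2+\bar d^2=R^2+O(1)$, so the first two terms add up to $(n/q)^2[1+O(R^{-2})]$. Since $d_id_j=\bar d^2+O(1)$ and $\xi=O(1/q)$, the last term is $q^2\xi^2+O(q^{-2})$. Finally $\xi'=O(q)$, so $5n^2=\xi'^2+O(1)$. Therefore
\begin{align}\label{bond}
r_{ij}^2=\ell_{t(\bar d)}(\xi)^2+O(\bar d^{-2}).
\end{align}

\subsection{The Exceptional Set}

For $\xi\ne0$, the function $t\mapsto\ell_t(\xi)^2$ is strictly convex with minimum $2|\xi\xi'|/\sqrt5$. By Eq.~(\ref{reg}), its slope is nonzero wherever it equals $\rc^2$. Only finitely many $\xi$ come near the cutoff in one period, so $|\ell_t(\xi)^2-\rc^2|\ge c\,\mathrm{dist}(t,\mathcal T)$ for all $\xi\neq0$. We define
\begin{align}
\Sigma=\{d\le d_0\}\cup\{\mathrm{dist}(t(d),\mathcal T)\le C_0/d^2\},
\end{align}
choosing first $C_0$ and then $d_0$ large.

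The open cap of radius $h_i$ around site $i$ avoids $\Sigma$, so $t$ stays in one cell there. The values of $d$ in the cap form an interval, which contains $\bar d$ for every pair of its sites. For such a pair, the error in Eq.~(\ref{bond}) is smaller than $|\ell_{t(\bar d)}(\xi)^2-\rc^2|$. The bond is therefore present exactly when it is present in $\Lambda_\tau$, and for large $d_0$ its weight agrees within a factor $1+\delta$. Since $h_i\le\sqrt2\,d_i$ and $\ell_\tau$ is comparable to $\ell_{t_i}$, property (i) follows from Eq.~(\ref{chart}) for small $\lambda$ and large $L_0$.

On each belt of $\Sigma$ we have $|d^2-d_*^2|\le C$, where $t(d_*)\in\mathcal T$. Both $d^2$ and $z^2$ vary by $O(1)$ across it, and hence so do $d$ and $|z|$. In each hemisphere the belt thus has bounded width, even near the equator. The radii $d_*$ form finitely many geometric sequences bounded by $CR$. For $1\le L\le\sqrt N$, the $L$-neighborhood of $\Sigma$ is consequently covered by $O(\sqrt N/L)$ balls of radius $CL$, two of which cover all belts with $d_*\le L$. This gives the third estimate in Eq.~(\ref{count}), which is trivial for larger $L$.

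For (iii), translate the cell so that its upper end has $\phi^2<d/R\le\phi$. A cell has length at most one, so $d\ge\phi^3R$ on its belt. The belt has width at least $cR$, and $\Sigma$ meets it only within a bounded distance of its edges. Any site near its middle has $h_i\ge c\sqrt N$.

\section{Monotonicity of the Cluster Representation}\label{appB}

We derive Eq.~(\ref{dom}) by the method of Ref.~\cite{Chayes}. Write $\sin\theta_i=\sigma_i'v_i$ with $v_i=\sqrt{1-u_i^2}$. Given $u$, the signs $\sigma$ and $\sigma'$ are independent Ising ferromagnets with couplings $K_{ij}u_iu_j$ and $K_{ij}v_iv_j$. Their bond configurations $\omega$ and $\omega'$ are random-cluster models with cluster weight two and bond parameters $1-\me^{-2K_{ij}u_iu_j}$ and $1-\me^{-2K_{ij}v_iv_j}$ \cite{Grimmett}.

Condition on $u$ outside $U$, and on both $\omega$ and $\omega'$ on the bonds not touching $U$. The exterior open paths merge some of the boundary spins $\sigma$, and some of the boundary spins $\sigma'$. Relative to a product measure, the conditional density of $u$ in $U$ is proportional to $Z_\sigma Z_{\sigma'}$. These are the two Ising partition functions on the bonds touching $U$, with the given mergers. For $i\in U$,
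\begin{align}
\frac{\partial\ln(Z_\sigma Z_{\sigma'})}{\partial u_i}
=\sum_jK_{ij}\Big[u_j\langle\sigma_i\sigma_j\rangle-\frac{u_i}{v_i}\,v_j\langle\sigma_i'\sigma_j'\rangle\Big].
\end{align}
By the Griffiths inequalities, at fixed $u_i$ this expression increases with every other $u_j$, including those on the boundary. It also increases when more of the $\sigma$, or fewer of the $\sigma'$, are merged.

Let $\varrho_1$ and $\varrho_2$ be the densities for a lower and a higher boundary condition in this order. Integrating the derivative one coordinate at a time gives
\begin{align}
\varrho_2(u\vee\tilde u)\,\varrho_1(u\wedge\tilde u)\ge\varrho_2(\tilde u)\,\varrho_1(u),
\end{align}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. By the Holley-Preston theorem \cite{HP}, this condition implies $\varrho_1\preceq\varrho_2$. Given $u$, the law of $\omega$ increases with its bond parameters and with the mergers of $\sigma$ \cite{Grimmett}. The joint laws of $(u,\omega)$ are therefore ordered in the same way.

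The highest boundary condition has $u=1$ and all $\sigma$ merged, which gives $P_U^0$. The lowest has $u=0$ and all $\sigma'$ merged, which gives $P_U^{\pi/2}$. Averaging over the exterior $\omega'$ proves Eq.~(\ref{dom}).

\end{document}
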